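\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{carlson}{Theorem (Carlson)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ltd}{L^2(\R^d)}
\newcommand{\Oab}{\mathcal O_a^b(\C^d)}

\begin{document}

\title{A short proof of phaseless sampling on square-root lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The short-time Fourier transform (STFT) phase retrieval problem asks whether
a function $f\in\ltd$ is determined, up to a global phase, by samples of
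$|V_\varphi f|$. Grohs and Liehr proved that this is so when the window
$\varphi$ is an entire function with Gaussian bounds and the samples lie on a
sufficiently dense rectangular square-root lattice
$$
A(\sqrt\Z)^{2d},\qquad \sqrt\Z=\{\pm\sqrt n:n\in\N_0\}.
$$
We give a short, self-contained proof of their theorem. It consists of one
application of the maximum principle, one Cauchy--Schwarz estimate, and two
applications of Moyal's identity. The same argument gives a better constant
and allows non-diagonal generating matrices $A$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

For $f,g\in\ltd$, the short-time Fourier transform (STFT) of $f$ with window
$g$ is the function
$$
V_gf(x,\omega)=\int_{\R^d}f(t)\,\overline{g(t-x)}\,e^{-2\pi i\omega\cdot t}\,dt,
\qquad (x,\omega)\in\R^{2d}.
$$
In ptychography and in audio processing one records only the spectrogram
$|V_gf|^2$, and only on a discrete set $\Lambda\subseteq\R^{2d}$. Such data
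cannot distinguish $f$ from $\theta f$ when $|\theta|=1$. We therefore write
$$
f\sim h \iff f=\theta h\ \text{ for some $\theta\in\C$ with $|\theta|=1$},
$$
and ask for which $g$ and $\Lambda$ the equality $|V_gf|=|V_gh|$ on $\Lambda$
forces $f\sim h$. On the real line, no lattice has this property. This was
shown for the Gaussian window in \cite{AW} and for all windows in
\cite{GLbarriers}. Grohs and Liehr \cite{GL} discovered that, for a large
class of analytic windows, the obstruction disappears once the integers are
replaced by their square roots.

The purpose of this note is to give a simpler proof of their theorem. The
complete argument occupies Sections \ref{sec:prelim} and \ref{sec:proof}. It
uses no result of \cite{GL} and nothing from the theory of zeros of entire
functions beyond the identity theorem.

\subsection{Main results}

Put $\sqrt\Z=\{\pm\sqrt n:n\in\N_0\}$. The \emph{square-root lattice}
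generated by $A\in\mathrm{GL}(2d,\R)$ is the set $A(\sqrt\Z)^{2d}$. It is
\emph{rectangular} if $A$ is diagonal. For $a,b\in\R^d_{>0}$, the window class
$\Oab$ consists of the entire functions $\varphi$ on $\C^d$ such that, for
some $C>0$,
\begin{equation}\label{eq:window}
|\varphi(x+iy)|\le C\prod_{j=1}^d e^{-a_jx_j^2+b_jy_j^2},\qquad x,y\in\R^d.
\end{equation}
We identify $\varphi$ with its restriction to $\R^d$. The main theorem of
\cite{GL} is the following.\footnote{The statement in the arXiv version of
\cite{GL} has the indices of $\mathcal O_a^b$ interchanged. We follow the
definition and the proof given there.}

\begin{theorem}[Grohs--Liehr]\label{thm:GL}
Let $a,b\in\R^d_{>0}$ and $0\ne\varphi\in\Oab$. Let $\Lambda$ be the
square-root lattice generated by
$A=\operatorname{diag}(\tau_1,\dots,\tau_d,\nu_1,\dots,\nu_d)$, where
$$
0<\tau_j<\sqrt{\frac1{2b_je}},\qquad 0<\nu_j<\sqrt{\frac{a_j}{2\pi^2e}},
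\qquad j=1,\dots,d.
$$
Then $f,h\in\ltd$ satisfy $|V_\varphi f|=|V_\varphi h|$ on $\Lambda$ if and
only if $f\sim h$.
\end{theorem}

Our argument proves more at no extra cost. Define a quadratic form on
$\R^{2d}$ by
$$
q(x,\omega)=\sum_{j=1}^d\Big(b_jx_j^2+\frac{\pi^2}{a_j}\,\omega_j^2\Big).
$$

\begin{theorem}\label{thm:main}
Let $a,b\in\R^d_{>0}$ and $0\ne\varphi\in\Oab$. Suppose that every column $v$
of $A\in\mathrm{GL}(2d,\R)$ satisfies $q(v)\le\frac14$. Then, for
$f,h\in\ltd$, the following are equivalent:
\begin{enumerate}
\item $|V_\varphi f(\lambda)|=|V_\varphi h(\lambda)|$ for all
$\lambda\in A(\sqrt\Z)^{2d}$,
\item $f\sim h$.
\end{enumerate}
\end{theorem}

On the columns of the matrix in Theorem \ref{thm:GL}, the form $q$ takes the
values $b_j\tau_j^2$ and $\pi^2\nu_j^2/a_j$. These are smaller than
$\frac1{2e}<\frac14$, so Theorem \ref{thm:main} contains Theorem
\ref{thm:GL}. It also yields the following extension of
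\cite[Corollaries 1.2 and 1.3]{GL}.

\begin{corollary}\label{cor:gauss}
Let $\varphi(t)=p(t)e^{-\gamma|t|^2}$, where $\gamma>0$ and $p\neq0$ is an
entire function of exponential type on $\C^d$. The equivalence in Theorem
\ref{thm:main} holds whenever every column $(x,\omega)$ of $A$ satisfies
$$
\gamma|x|^2+\frac{\pi^2}{\gamma}|\omega|^2<\frac14 .
$$
In particular, it holds for every Hermite window if the columns of $A$ have
Euclidean length less than $1/(2\sqrt\pi)$.
\end{corollary}

Section \ref{sec:beyond}, which is not needed for these results, shows that
Carlson's theorem raises the constant $\frac14$ to its optimal value $\pi$.

\subsection{Existing work on square-root sampling}

We describe the closest results and what the present proof owes to them.

\smallskip
\textbf{Grohs and Liehr \cite{GL}.} We keep their outline: continue the
spectrogram analytically, recover it from its samples, and recover $f$ from
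the full spectrogram. The work in each stage is reduced as follows.
\begin{itemize}
\item To continue the spectrogram, \cite{GL} represents it as the Fourier
integral of a correlation between products of translates of $f$ and of
$\varphi$, and estimates this iterated integral. We continue $V_\varphi f$
itself, directly from its definition (Lemma \ref{lem:extension}).
\item To recover it from samples, \cite{GL} uses Jensen's formula, the
zero-counting function and an optimization over radii. We divide by a
polynomial and use the maximum principle (Lemma \ref{lem:uniqueness}).
\item To recover $f$, \cite{GL} uses the convolution theorem, a second
analytic continuation, a lemma on null sets, and the quoted fact that $V_ff$
determines $f$. We reuse the first continuation and apply Moyal's identity
twice (Lemma \ref{lem:full}).
\end{itemize}
Non-diagonal matrices are treated in \cite[Section 4]{GL} by a separate
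argument with metaplectic operators, for $d=1$. Here they need no separate
argument.

\smallskip
\textbf{Guan and Okoudjou \cite{GO}.} These authors adapt the method of
\cite{GL}, including Jensen's formula, to windows on $\R$ whose Fourier
transform decays super-exponentially. They already apply the Cauchy--Schwarz
inequality to the complexified STFT integral, as we do in Lemma
\ref{lem:extension}.

\smallskip
\textbf{Chen, Lu and Sun \cite{CLS}.} This paper studies the optimal density
of square-root lattices for the Gaussian window on $\R$. Remark
\ref{rem:sharp} rests on its counterexample, and we claim no priority for the
threshold in that setting.

\smallskip
\textbf{De Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT}.} For windows
that are a Gaussian times a polynomial, they construct uniformly discrete sets
that do phase retrieval, using a Remez inequality and VC-dimension bounds.
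Their sets are not square-root lattices, and their result does not imply
Theorem \ref{thm:GL}.

\smallskip
The individual devices used below are classical. Dividing out known zeros
before applying the maximum principle is the usual generalization of the
Schwarz lemma, and it also appears in \cite{CLS}. Balancing growth with a
Gaussian factor appears in the proof of \cite[Proposition 2.2]{GL}. Continuing
$|F|^2$ as $F(w)\overline{F(\bar w)}$ is standard in phase retrieval, and so
are the ambiguity relation \eqref{eq:ambiguity} and its use for recovery from
the full spectrogram; see \cite{GKR}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $C$ denotes a positive constant that may change from line to line.
It may depend on the functions involved, but not on their arguments.

\subsection{Moyal's identity}

For $\mu=(y,\eta)\in\R^{2d}$ put $U_\mu g(t)=e^{2\pi i\eta\cdot t}g(t-y)$.
Then $V_gf(\mu)=\langle f,U_\mu g\rangle$, so $V_gf$ is continuous for all
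$f,g\in\ltd$. We recall Moyal's identity \cite[Theorem 3.2.1]{Gr} with its
proof.

\begin{lemma}\label{lem:moyal}
For $f_1,f_2,g_1,g_2\in\ltd$ we have
$$
\langle V_{g_1}f_1,V_{g_2}f_2\rangle_{L^2(\R^{2d})}
=\langle f_1,f_2\rangle\,\overline{\langle g_1,g_2\rangle}.
$$
\end{lemma}

\begin{proof}
The function $(x,t)\mapsto f_k(t)\overline{g_k(t-x)}$ lies in $L^2(\R^{2d})$,
and $V_{g_k}f_k$ is its Fourier transform in $t$. By Plancherel's theorem, the
left side equals
$\iint f_1(t)\overline{f_2(t)}\;\overline{g_1(t-x)}g_2(t-x)\,dx\,dt$.
Now integrate in $x$ first.
\end{proof}

\subsection{Square-root lattices as uniqueness sets}

Let $e_1,\dots,e_m$ be the standard basis of $\R^m$.

\begin{lemma}\label{lem:uniqueness}
Let $G$ be an entire function on $\C^m$ such that
$$
|G(u+ise_k)|\le Ce^{s^2/2},\qquad u\in\R^m,\quad s\in\R,\quad k=1,\dots,m.
$$
If $G$ vanishes on $(\sqrt\Z)^m$, then $G$ vanishes on $\R^m$.
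\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $m=1$. For every $n\in\N$, the function
$$
G_n(z)=\frac{e^{z^2/4}\,G(z)}{\prod_{j=1}^n(1-z^2/j)}
$$
is entire. Let $z=u+is$ lie on the circle $|z|^2=4n$. There the numerator has
modulus at most $Ce^{(u^2-s^2)/4+s^2/2}=Ce^{n}$, and each of the $n$ factors
of the denominator has modulus at least $4n/j-1\ge3$. For $-1<u<1$ these
factors lie in $(0,1]$, so the maximum principle gives
$$
|G(u)|\le|G_n(u)|\le C\,(e/3)^n,
$$
with $C$ independent of $n$. Letting $n\to\infty$, we see that $G$ vanishes on
$(-1,1)$, and hence everywhere.

\textbf{Step 2.} Let $m$ be arbitrary. If $G$ vanishes on
$\R^{k-1}\times(\sqrt\Z)^{m-k+1}$, then Step 1, applied in the $k$-th
variable, shows that $G$ vanishes on $\R^{k}\times(\sqrt\Z)^{m-k}$. Apply this
for $k=1,\dots,m$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Fix $a,b\in\R^d_{>0}$ and $0\ne\varphi\in\Oab$. We first continue the STFT to
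complex arguments.

\begin{lemma}\label{lem:extension}
For every $f\in\ltd$, the function $V_\varphi f$ extends to an entire function
on $\C^{2d}$. Moreover, $|V_\varphi f|^2$ extends to an entire function $S_f$
with
\begin{equation}\label{eq:growth}
|S_f(u+iv)|\le Ce^{2q(v)},\qquad u,v\in\R^{2d}.
\end{equation}
\end{lemma}

\begin{proof}
For $z=x+iy$ and $\zeta=\omega+i\eta$ in $\C^d$, put
$$
F(z,\zeta)=\int_{\R^d}f(t)\,\overline{\varphi(t-\bar z)}\,
e^{-2\pi i\zeta\cdot t}\,dt .
$$
The integrand is entire in $(z,\zeta)$. Using \eqref{eq:window} and completing
the square, we get
\begin{align*}
\big|\varphi(t-\bar z)\,e^{-2\pi i\zeta\cdot t}\big|
&\le C\prod_{j=1}^d e^{-a_j(t_j-x_j)^2+b_jy_j^2+2\pi\eta_jt_j}\\
&=C\,e^{q(y,\eta)+2\pi x\cdot\eta}
\prod_{j=1}^d e^{-a_j(t_j-x_j-\pi\eta_j/a_j)^2}.
\end{align*}
For $(z,\zeta)$ in a compact set, this is dominated by a fixed Gaussian in
$t$. Hence $F$ is entire, and clearly $F=V_\varphi f$ on $\R^{2d}$. The last
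product is a translate of a fixed function in $\ltd$, so the Cauchy--Schwarz
inequality gives
$$
|F(z,\zeta)|\le Ce^{q(y,\eta)+2\pi x\cdot\eta}.
$$
Passing to $(\bar z,\bar\zeta)$ preserves $q(y,\eta)$ and reverses the sign of
$x\cdot\eta$. Thus $S_f(w)=F(w)\overline{F(\bar w)}$ is an entire extension of
$|V_\varphi f|^2$ that satisfies \eqref{eq:growth}.
\end{proof}

The same lemma, applied to the window itself, lets us recover $f$ from the
full spectrogram.

\begin{lemma}\label{lem:full}
If $f,h\in\ltd$ and $|V_\varphi f|=|V_\varphi h|$ on $\R^{2d}$, then
$f\sim h$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\mu=(y,\eta)\in\R^{2d}$. The substitution
$t\mapsto t+y$ shows that
$$
V_{U_\mu\varphi}(U_\mu f)(x,\omega)
=e^{2\pi i(\eta\cdot x-\omega\cdot y)}\,V_\varphi f(x,\omega).
$$
Pairing $V_\varphi f$ with this function, we obtain from Lemma
\ref{lem:moyal}
\begin{equation}\label{eq:ambiguity}
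\iint|V_\varphi f(x,\omega)|^2\,e^{2\pi i(\omega\cdot y-\eta\cdot x)}\,dx\,d\omega
=V_ff(\mu)\,\overline{V_\varphi\varphi(\mu)}.
\end{equation}
The same formula holds for $h$, so $V_ff=V_hh$ wherever
$V_\varphi\varphi\ne0$. By Lemma \ref{lem:extension}, $V_\varphi\varphi$ is
real-analytic, and $V_\varphi\varphi(0)=\|\varphi\|_2^2>0$. It is therefore
nonzero on a dense subset of $\R^{2d}$. By continuity, $V_ff=V_hh$ everywhere.

\textbf{Step 2.} The inner products $\langle V_ff,V_ff\rangle$,
$\langle V_ff,V_hh\rangle$ and $\langle V_hh,V_hh\rangle$ now coincide. By
Lemma \ref{lem:moyal}, this says that
$$
\|f\|_2^4=|\langle f,h\rangle|^2=\|h\|_2^4 .
$$
So $f$ and $h$ have the same norm and give equality in the Cauchy--Schwarz
inequality. Hence $f\sim h$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:GL} and \ref{thm:main}]
As noted in the introduction, it suffices to prove Theorem \ref{thm:main}.
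Clearly (2) implies (1). Assume (1). Then the entire function
$$
G(w)=S_f(Aw)-S_h(Aw),\qquad w\in\C^{2d},
$$
vanishes on $(\sqrt\Z)^{2d}$. For $u\in\R^{2d}$ and $s\in\R$, the imaginary
part of $A(u+ise_k)$ is $sAe_k$. Thus \eqref{eq:growth} gives
\begin{equation}\label{eq:slice}
|G(u+ise_k)|\le Ce^{2q(Ae_k)s^2},
\end{equation}
which is at most $Ce^{s^2/2}$ because $q(Ae_k)\le\frac14$. By Lemma
\ref{lem:uniqueness}, $G$ vanishes on $\R^{2d}$. Since $A$ is invertible,
$|V_\varphi f|=|V_\varphi h|$ on $\R^{2d}$, and Lemma \ref{lem:full} gives
$f\sim h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Since $p$ has exponential type, $|p(z)|\le C_\varepsilon e^{\varepsilon|z|^2}$
for every $\varepsilon\in(0,\gamma)$. Hence $\varphi\in\Oab$ with
$a_j=\gamma-\varepsilon$ and $b_j=\gamma+\varepsilon$. For small
$\varepsilon$, every column $v$ of $A$ satisfies $q(v)\le\frac14$, and Theorem
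\ref{thm:main} applies. A Hermite window is a polynomial times
$e^{-\pi|t|^2}$, which is the case $\gamma=\pi$.
\end{proof}

\section{Beyond the elementary constant}\label{sec:beyond}

The constant $\frac14$ was chosen to make the proof of Lemma
\ref{lem:uniqueness} as short as possible. One can do better by quoting the
following classical result \cite[\S5.81]{Ti}.

\begin{carlson}
Let $H$ be holomorphic in a neighborhood of the half-plane
$\operatorname{Re}w\ge0$ and satisfy $|H(w)|\le Ce^{\sigma|w|}$ on that
half-plane, where $\sigma<\pi$. If $H(n)=0$ for all $n\in\N_0$, then $H$
vanishes on the half-plane.
\end{carlson}

With this tool, the samples in a single orthant suffice.

\begin{theorem}\label{thm:sharp}
Let $a,b\in\R^d_{>0}$, $0\ne\varphi\in\Oab$ and $N\in\N$. Suppose that every
column $v$ of $A\in\mathrm{GL}(2d,\R)$ satisfies $q(v)<\pi$. If $f,h\in\ltd$
satisfy $|V_\varphi f|=|V_\varphi h|$ on
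$A\{\sqrt n:n\in\N,\ n\ge N\}^{2d}$, then $f\sim h$.
\end{theorem}

\begin{proof}
Let $g$ be entire on $\C$ with $|g(u+is)|\le Ce^{2\sigma s^2}$, where
$0<\sigma<\pi$, and suppose that $g(\sqrt n)=0$ for all integers $n\ge N$. For
$\operatorname{Re}\xi>0$, the principal square root satisfies
$$
2(\operatorname{Im}\sqrt\xi)^2=|\xi|-\operatorname{Re}\xi\le|\xi|.
$$
Hence Carlson's theorem applies to $H(w)=g(\sqrt{w+N})$, and so $g=0$. By
\eqref{eq:slice}, we may apply this to $G(w)=S_f(Aw)-S_h(Aw)$ one variable at
a time, as in Step 2 of Lemma \ref{lem:uniqueness}. Thus $G$ vanishes on
$\R^{2d}$, and Lemma \ref{lem:full} gives $f\sim h$.
\end{proof}

\begin{example}[Rotations and shears]
For a Hermite window, the choice of $a$ and $b$ made in the proof of Corollary
\ref{cor:gauss} shows that Theorem \ref{thm:sharp} applies whenever the
columns of $A$ have length less than $1$. This covers $A=\alpha R$ for every
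orthogonal matrix $R$ and $0<\alpha<1$. For $d=1$ it also covers
$A=\alpha\left(\begin{smallmatrix}1&\kappa\\0&1\end{smallmatrix}\right)$ for
every $\kappa\in\R$ and $0<\alpha<(1+\kappa^2)^{-1/2}$.
\end{example}

\begin{remark}[Optimality]\label{rem:sharp}
The constant $\pi$ in Theorem \ref{thm:sharp} cannot be increased, as the
construction in \cite[Lemma 4.1]{CLS} shows. Take $d=1$ and
$\varphi(t)=2^{1/4}e^{-\pi t^2}$, so that $a=b=\pi$. Let $A=\alpha I$ with
$\alpha>1$. Both columns of $A$ have $q=\pi\alpha^2$. Put
$c=\pi/\alpha^2<\pi$. The linearly independent functions
$$
F_\pm(z)=e^{icz^2/2}\pm ie^{-icz^2/2}
$$
are square-integrable against $e^{-\pi|z|^2}$. They are therefore the Bargmann
transforms of linearly independent $f_\pm\in L^2(\R)$, and
$|V_\varphi f_\pm(x,-\omega)|=|F_\pm(z)|e^{-\pi|z|^2/2}$ for $z=x+i\omega$
\cite[Section 3.4]{Gr}. But
$$
|F_+(z)|^2-|F_-(z)|^2=4\sin\big(c(x^2-\omega^2)\big),
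$$
which vanishes on all of $\alpha(\sqrt\Z)^2$.
\end{remark}

\end{document}
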